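# A Tail-Based Analysis of Best-M Partial Feedback in Heterogeneous Multicell OFDMA Networks

Claude

*Autonomous unpublished manuscript*

***Abstract*—Huang and Rao analyzed best-M partial feedback under scheduling based on the cumulative distribution function (CDF). Their three theorems give a closed form for the sum rate, the invariance of the extreme value type under partial feedback, and a Gumbel limit for the throughput. We give short, self-contained proofs of all three by working with tail probabilities. The closed form reduces to divided differences of a single function, and it no longer requires distinct interferer powers. The invariance follows from Bernoulli's inequality, with an error bound that holds for every channel distribution. The Gumbel limit follows from the mean value theorem, which also closes a gap in the original argument.**

***Index Terms*—Partial feedback, multicell, OFDMA, CDF-based scheduling, divided differences, extreme value theory.**

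## I. Introduction

An OFDMA scheduler needs channel quality information (CQI) to exploit multiuser diversity, but collecting it from every user on every resource block is expensive. Best-M feedback limits the cost by letting each user report only its $M$ strongest blocks. In a heterogeneous network the users also have very different channel statistics. CDF-based scheduling [2] restores fairness by ranking each report against the distribution of its sender. Building on the single cell study [3], Huang and Rao [1] analyzed the two mechanisms together in the presence of intercell interference.

The exact part of that analysis is a closed form for the rate under Rayleigh fading [1, Theorem 1]. Its derivation finds the density of the total interference, passes to the density and CDF of the signal-to-interference-plus-noise ratio (SINR), decomposes the density of a maximum, and expands the result twice. The SINR tail has a well-known product form, going back to Kandukuri and Boyd [4]. Later analyses [5], [6] split this product into partial fractions, which requires distinct interferer powers. We keep the product intact and integrate it with the classical formula for divided differences of $1/(x+z)$ [7].

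The asymptotic part shows that partial feedback preserves the type of convergence [1, Theorem 2] and that the throughput has a Gumbel limit [1, Theorem 3]. The former is proved there by a separate limit computation for each type. It can also be deduced from Resnick's theory of tail equivalence [8], which Ravi and Manohar [9] apply to related questions on order statistics. We replace this theory by an elementary inequality. The latter result extends a theorem of Song and Li [10], and its proof relies on von Mises' theorem and on a limit theorem for random sample sizes. For pure power tails, a recent treatment [11] uses the Fréchet limit theorem and continuous mapping. We argue directly with the quantile function. That idea comes from the textbook proof of von Mises' theorem [12, Sec. 1.1].

This paper makes three contributions, numbered like the theorems of [1] that they reprove. Theorem 1 obtains the closed form from one integral identity, for arbitrary powers. Theorem 2 treats all three types through one uniform bound. Theorem 3 establishes the throughput limit and its normalizing constants in a single step. No result of [1] and no theorem of extreme value theory is assumed.

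Section II fixes the model, and Section III treats general channels. Sections IV and V contain the exact and asymptotic results. Section VI gives an example, Section VII concludes, and the appendices contain the proofs.

## II. System Model

A base station serves $K$ users on $N$ resource blocks. We fix a user $k$ and omit its index where possible. With $J$ interfering cells, its CQI on a block is

$$
Z=\frac{\rho_0|H_0|^2}{1+\sum_{b=1}^{J}\rho_b|H_b|^2}. \tag{1}
$$

Here $H_b$ is the small scale gain from cell $b$, and $\rho_b>0$ is the mean received power relative to the noise. The CQIs are independent across users and blocks. For each user they are identically distributed across blocks. We write $F_Z$ for the CDF of $Z$ and $S=1-F_Z$ for its tail.

Each user reports its $M$ best blocks, where $1\le M\le N$ and ties are broken at random. A given block is therefore reported with probability $p=M/N$. Let $Y$ denote the CQI of a block conditioned on its being reported.

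On each block, a reporting user receives the score $F_Y(Z)$, computed with its own $F_Y$. A silent user receives the score $-\infty$. The scheduler selects the user $k^*$ with the highest score, again breaking ties at random, and transmits at rate $\log_2(1+X)$. Here $X$ is the CQI reported by $k^*$, and $X=0$ if nobody reports.

## III. General Sum Rate Analysis under Best-M Feedback

This section makes no assumption on the fading. Its starting point is a count of the blocks that exceed a threshold.

**Lemma 1.** Let $B$ be binomial with parameters $N$ and $S(x)$. Then

$$
F_Y(x)=\mathbb E\Big[\Big(1-\frac BM\Big)_+\Big]=1-h(S(x)), \tag{2}
$$

where $h(s)=1-\sum_{i=0}^{M-1}(1-\frac iM)\binom Ni s^i(1-s)^{N-i}$. Moreover,

$$
1-S(x)/p\;\le\;F_Y(x)\;\le\;e^{-S(x)/p}. \tag{3}
$$

*Proof:* See Appendix A. ∎

Expanding (2) in powers of $F_Z$ gives the polynomial expression of [3] that is used in [1].

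Suppose now that the users' CDFs are continuous. The scores are then i.i.d., and each exceeds $v\in[0,1]$ with probability $p(1-v)$. By symmetry, $k^*$ is uniform and independent of the highest score. Given $k^*=k$, the event $X\le x$ almost surely coincides with the highest score being at most $F_Y(x)$. Hence

$$
\mathbb P(X\le x\mid k^*=k)=\big(1-p+pF_Y(x)\big)^K,\qquad x\ge0. \tag{4}
$$

For any random variable $W\ge0$, Tonelli's theorem gives

$$
\mathbb E[\ln(1+W)]=\int_0^\infty\frac{\mathbb P(W>x)}{1+x}\,dx. \tag{5}
$$

Put $L_q=\int_0^\infty S(x)^q(1+x)^{-1}dx$, and assume $L_1<\infty$. By (2), (4) and (5), the rate of user $k$ is

$$
C_k(M)=\frac1{K\ln2}\sum_{q=1}^{NK}c_qL_q,\qquad\text{where}\quad \sum_q c_qs^q=1-(1-p\,h(s))^K. \tag{6}
$$

The sum rate is $\sum_kC_k(M)$. In [1] it is expressed through the quantities

$$
\mathcal G(\epsilon)=\int_0^\infty\log_2(1+x)\,d\big(F_Z(x)^\epsilon\big),\qquad \epsilon=1,2,\dots
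$$

Applying (5) to the tail $1-(1-S)^\epsilon$ gives

$$
\mathcal G(\epsilon)=\frac1{\ln2}\sum_{q=1}^{\epsilon}(-1)^{q-1}\binom\epsilon qL_q. \tag{7}
$$

It remains to evaluate $L_q$.

## IV. Exact Analysis for Rayleigh Fading

### A. The Tail of the CQI

Let the $H_b$ be independent $\mathcal{CN}(0,1)$ variables, so that each $|H_b|^2$ is a unit exponential. Put $\beta_b=\rho_0/\rho_b$. Conditioning on the interference, as in [4], gives for $x\ge0$

$$
S(x)=\mathbb E\Big[e^{-\frac{x}{\rho_0}\left(1+\sum_b\rho_b|H_b|^2\right)}\Big]=e^{-x/\rho_0}\prod_{b=1}^J\frac{\beta_b}{x+\beta_b}. \tag{8}
$$

### B. Evaluation of $\mathcal G(\epsilon)$

For $\alpha,z>0$, let $\Phi_\alpha(z)=e^{\alpha z}E_1(\alpha z)$, where $E_1(z)=\int_z^\infty e^{-y}y^{-1}dy$. Since $\Phi_\alpha'=\alpha\Phi_\alpha-1/z$, induction gives

$$
\Phi_\alpha^{(m)}(z)=\alpha^m\Phi_\alpha(z)+\sum_{j=1}^m(-1)^j(j-1)!\,\alpha^{m-j}z^{-j}. \tag{9}
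$$

Recall how a divided difference $\Phi[z_0,\dots,z_n]$ is computed. The nodes are first sorted in nondecreasing order. If they all coincide, its value is $\Phi^{(n)}(z_0)/n!$. Otherwise it is

$$
\frac{\Phi[z_1,\dots,z_n]-\Phi[z_0,\dots,z_{n-1}]}{z_n-z_0}.
$$

By (9), every divided difference of $\Phi_\alpha$ is a finite explicit expression in elementary functions and $E_1$.

**Lemma 2.** For $\alpha>0$ and any positive $z_0,\dots,z_n$,

$$
\int_0^\infty\frac{e^{-\alpha x}\,dx}{(x+z_0)\cdots(x+z_n)}=(-1)^n\,\Phi_\alpha[z_0,\dots,z_n]. \tag{10}
$$

*Proof:* See Appendix A. ∎

We write $\beta^{\langle q\rangle}$ for the node $\beta$ repeated $q$ times.

**Theorem 1** (*Closed Form*). For every $J\ge0$ and all positive $\rho_0,\dots,\rho_J$,

$$
\mathcal G(\epsilon)=\frac1{\ln2}\sum_{q=1}^{\epsilon}(-1)^{q-1}\binom\epsilon q\Big(\prod_{b=1}^J(-\beta_b)\Big)^{q}\,\Phi_{q/\rho_0}\big[1,\beta_1^{\langle q\rangle},\dots,\beta_J^{\langle q\rangle}\big]. \tag{11}
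$$

If $J\ge1$ and $\rho_1,\dots,\rho_J$ are distinct, this can be expanded as

$$
\begin{aligned}
\mathcal G(\epsilon)=\frac1{\ln2}\sum_{q=1}^{\epsilon}(-1)^{q-1}\binom\epsilon q&\sum_{j_1+\dots+j_J=q}\binom{q}{j_1,\dots,j_J}\prod_{c=1}^J(\varpi_c\beta_c)^{j_c}\\
&\times\sum_{b=1}^J\sum_{i=1}^{j_b}\psi_i^{(b)}\,\mathcal I_1\Big(\frac q{\rho_0},\beta_b,i\Big),
\end{aligned} \tag{12}
$$

where

$$
\varpi_b=\prod_{c\ne b}\frac{\rho_b}{\rho_b-\rho_c},\qquad
\psi_i^{(b)}=\frac1{(j_b-i)!}\,\frac{d^{\,j_b-i}}{dx^{\,j_b-i}}\prod_{c\ne b}(x+\beta_c)^{-j_c}\bigg|_{x=-\beta_b},
$$

and

$$
\mathcal I_1(\alpha,\beta,i)=\int_0^\infty\frac{e^{-\alpha x}\,dx}{(1+x)(x+\beta)^i}=(-1)^i\,\Phi_\alpha[1,\beta^{\langle i\rangle}]. \tag{13}
$$

*Proof:* See Appendix A. ∎

*Remark:* Set $q=\ell+1$ and note that $\binom{\epsilon}{\ell+1}=\frac{\epsilon}{\ell+1}\binom{\epsilon-1}{\ell}$. Then (12) is the formula of [1, Theorem 1], and (9) and (13) supply the closed form of $\mathcal I_1$. Two misprints in the arXiv version of [1] are corrected here. The factor $1/\ln2$ appears in its proof but not in its statement. The factor corresponding to $z^{-j}$ in (9) is missing from its auxiliary integral $\mathcal I_2$.

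The expansion (12) serves only to recover the form printed in [1]. Formula (11) is already closed, and it also covers equal interferer powers and the noise limited case $J=0$.

## V. Asymptotic Analysis

We write $F\in\mathcal D(G)$ if $F(a_n+b_nx)^n\to G(x)$ for all $x$, for some $a_n$ and $b_n>0$. The Fréchet, Weibull and Gumbel laws are denoted by $G_1$, $G_2$ and $G_3(x)=\exp(-e^{-x})$.

Consider a continuous CDF $F$ with right endpoint $\omega$ and with derivative $f>0$ on an interval $(x_0,\omega)$. Put $g=(1-F)/f$. The von Mises conditions for the three types, with limits taken as $x\uparrow\omega$, are:

- **(V1)** $\omega=\infty$ and $x/g(x)\to\phi\in(0,\infty)$.
- **(V2)** $\omega<\infty$ and $(\omega-x)/g(x)\to\phi\in(0,\infty)$.
- **(V3)** $g$ is differentiable and $g'(x)\to0$.

### A. Invariance of the Type of Convergence

**Theorem 2** (*Invariance under Best-M Feedback*). For every CDF $F_Z$ and every real $t\ge1$,

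$$
\sup_x\big|F_Y(x)^t-F_Z(x)^{tN/M}\big|\le\frac1t. \tag{14}
$$

Consequently, $F_Y\in\mathcal D(G)$ if and only if $F_Z\in\mathcal D(G)$. In addition, each of (V1)–(V3) passes from $F_Z$ to $F_Y$, with the same $\phi$.

*Proof:* See Appendix B. ∎

*Remark:* Taking $t=KM/N$ in (14) compares the best of $KM/N$ reported values with the best of $K$ values under full feedback. Their CDFs differ by at most $N/(KM)$, whatever the fading. The last assertion of the theorem is what allows the hypothesis of Theorem 3 to be checked on $F_Z$.

### B. The Limiting Throughput Distribution

Let $F_R$ be the CDF of $R=\log_2(1+Y)$.

**Theorem 3** (*Throughput Limit*). Suppose that $Y\ge0$, that $F_Y$ has right endpoint $\infty$, and that $F_Y$ satisfies (V1) or (V3). Then $F_Y$ lies in $\mathcal D(G_1)$ or $\mathcal D(G_3)$, respectively, and in both cases $F_R\in\mathcal D(G_3)$. With

$$
a_K=\log_2\!\Big(1+F_Y^{-1}\big(1-\tfrac N{KM}\big)\Big),\qquad
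b_K=\log_2\frac{1+F_Y^{-1}\big(1-\frac N{KMe}\big)}{1+F_Y^{-1}\big(1-\frac N{KM}\big)}, \tag{15}
$$

we have, for every real $x$,

$$
\lim_{K\to\infty}F_R(a_K+b_Kx)^{KM/N}=\lim_{K\to\infty}\big(1-p+pF_R(a_K+b_Kx)\big)^K=e^{-e^{-x}}. \tag{16}
$$

*Proof:* See Appendix B. ∎

By (4), the second limit in (16) describes the rate of the scheduled user, with the random number of reports taken into account.

*Remark:* Under (V1), the proof in [1] infers the convergence of $g'(x)$ from that of $g(x)/x$. This converse of L'Hôpital's rule can fail. Take $g(x)=1+x+\sin x$ and $F_Y(x)=1-\exp(-\int_0^x dy/g(y))$. Then (V1) holds with $\phi=1$. However, the expression that must vanish in that proof is $g'(x)-g(x)/(1+x)=\cos x+o(1)$. Our proof does not differentiate $g$ in this case.

**Corollary 1.** For every $M$, Theorem 3 applies to the Rayleigh model (8). It also applies to the model with one interferer and no noise, in which $S(x)=\beta_1/(x+\beta_1)$.

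*Proof:* See Appendix B. ∎

Table I compares the ingredients of the two sets of proofs.

**Table I. Ingredients of the Proofs**

| Result | In [1] | Here |
|---|---|---|
| Theorem 1 | Interference density, SINR density, density decomposition, two expansions, auxiliary integrals | Product tail (8) and identity (10); expansions only to rewrite (11) as (12) |
| Theorem 2 | Three limit computations and von Mises' theorem | Inequality (3) |
| Theorem 3 | Identity from [10], von Mises' theorem, random sample size theorem | Mean value theorem |

## VI. Numerical Example

Let $J=1$ and $\rho_0=\rho_1=1$. The expression for $\mathcal I_1$ in [1] is singular here, since it divides by $\beta_1-1$. In (11) the nodes simply coincide, and (9) gives

$$
L_1=-\Phi_1'(1)=1-eE_1(1)\approx0.4037,\qquad
L_2=\tfrac12\Phi_2''(1)=2e^2E_1(2)-\tfrac12\approx0.2227.
$$

Thus $\mathcal G(2)=(2L_1-L_2)/\ln2\approx0.843$ bit/s/Hz.

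For a larger case, take $J=3$ and $q=16$. The corresponding term of (12) contains $\binom{18}{2}=153$ separate partial fraction expansions. The term of (11) is one divided difference on $49$ nodes.

## VII. Conclusion

The three theorems of [1] follow from elementary properties of the CQI tail. Its product form under Rayleigh fading gives the closed form rate. A binomial count shows that best-M feedback asymptotically rescales the tail by $N/M$. Inverting the tail gives the throughput limit. The same arguments cover coinciding powers and bound the effect of partial feedback for any finite number of users.

## Appendix A

*Proof of Lemma 1:* Let $B$ count the blocks whose CQI exceeds $x$. Exactly $\min(B,M)$ of the $M$ reported values exceed $x$. By symmetry among the blocks, $\mathbb P(Y>x)=\mathbb E[\min(B,M)]/M$, which is (2).

Bernoulli's inequality gives $1-B/M\le(1-B/M)_+\le(1-1/M)^B$, with the convention $0^0=1$. Taking expectations yields

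$$
1-\frac{NS(x)}M\le F_Y(x)\le\Big(1-\frac{S(x)}M\Big)^N\le e^{-NS(x)/M}.\qquad∎
$$

*Proof of Lemma 2:* The substitution $y=\alpha(x+z)$ shows that $\Phi_\alpha(z)=\int_0^\infty e^{-\alpha x}(x+z)^{-1}dx$. Differentiating $n$ times under the integral proves (10) when all nodes coincide.

Otherwise, sort the nodes, so that $z_0<z_n$. The identity

$$
\frac1{(x+z_0)(x+z_n)}=\frac1{z_n-z_0}\Big(\frac1{x+z_0}-\frac1{x+z_n}\Big)
$$

shows that $(-1)^n$ times the integral obeys the recursion defining divided differences. Induction on $n$ completes the proof. ∎

*Proof of Theorem 1:* By (8),

$$
L_q=\Big(\prod_b\beta_b\Big)^q\int_0^\infty\frac{e^{-qx/\rho_0}\,dx}{(x+1)\prod_b(x+\beta_b)^q}. \tag{17}
$$

The denominator has $qJ+1$ linear factors. Lemma 2 and (7) therefore give (11). Equation (13) is also a case of Lemma 2.

To rewrite the result as (12), assume that the $\beta_b$ are distinct. Comparing residues gives

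$$
\prod_b\frac{\beta_b}{x+\beta_b}=\sum_b\frac{\varpi_b\beta_b}{x+\beta_b}.
$$

Raise this to the power $q$ by the multinomial theorem. Each resulting product $\prod_c(x+\beta_c)^{-j_c}$ vanishes at infinity, so it equals the sum of its principal parts, $\sum_b\sum_{i=1}^{j_b}\psi_i^{(b)}(x+\beta_b)^{-i}$. Inserting these sums into (17) and using (7) gives (12). ∎

## Appendix B

*Proof of Theorem 2:* Fix $x$ and put $\lambda=S(x)/p$. Both $v=F_Y(x)$ and $v=F_Z(x)^{1/p}=(1-p\lambda)^{1/p}$ satisfy

$$
(1-\lambda)_+\le v\le e^{-\lambda}.
$$

This holds for the first by (3), and for the second by Bernoulli's inequality and $1-y\le e^{-y}$.

We now use the classical estimate for $e^{-y}-(1-y/t)^t$. Any such $v$ satisfies $ve^\lambda\ge v(1+\lambda)\ge1-\lambda^2$. Bernoulli's inequality then gives $(ve^\lambda)^t\ge1-t\lambda^2$. Since $y^2e^{-y}\le1$ for $y\ge0$,

$$
0\le e^{-t\lambda}-v^t\le t\lambda^2e^{-t\lambda}\le\frac1t.
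$$

The two $t$-th powers thus lie in one interval of length $1/t$, which proves (14).

For $v\in[0,1]$ and $n=\lfloor t\rfloor$, we have $0\le v^n-v^t\le v^n(1-v)\le1/n$. The definition of $\mathcal D(G)$ is therefore unchanged if the exponent tends to infinity through the reals. By (14), constants normalize $F_Y^t$ to the limit $G$ exactly when they normalize $F_Z^{t/p}$ to $G$. This proves the equivalence.

For the last assertion, note from (3) that $F_Y$ and $F_Z$ have the same endpoint $\omega$. Since $h(0)=0$ and $h'(0)=1/p$, the function $w(s)=h(s)/(sh'(s))$ extends smoothly to $s=0$, with $w(0)=1$. Near $\omega$, (2) gives $f_Y=h'(S)f_Z>0$. Hence

$$
g_Y=w(S)\,g_Z,\qquad g_Y'=w(S)\,g_Z'-S\,w'(S),
$$

where the second identity holds wherever $g_Z'$ exists and uses $S'g_Z=-S$. As $x\uparrow\omega$, we have $S\to0$. The first identity then transfers (V1) and (V2), and the second transfers (V3). ∎

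*Proof of Theorem 3:* Write $g=g_Y$, and define

$$
Q(u)=F_Y^{-1}(1-e^{-u}),\qquad V(u)=\log_2(1+Q(u)).
$$

For large $u$, the function $Q$ increases to infinity and satisfies $Q'=g(Q)$. Consequently,

$$
\mathbb P(R>V(u))=e^{-u},\qquad V'=\frac{g(Q)}{(1+Q)\ln2}>0.
$$

We claim that $V'(\xi)/V'(\eta)\to1$ whenever $\xi,\eta\to\infty$ with $\xi-\eta$ bounded. Under (V1) this holds because $V'\to1/(\phi\ln2)$. Under (V3), $g'\to0$ implies $g(x)/x\to0$, so

$$
(\ln V')'=g'(Q)-\frac{g(Q)}{1+Q}\to0,
$$

and the claim follows from the mean value theorem.

Let $t\to\infty$ through the reals, and set $u=\ln t$, $a=V(u)$ and $b=V(u+1)-V(u)$. For $t=KM/N$ these are the constants (15). For each fixed $y$, the mean value theorem gives points $\xi,\eta$ within $|y|+1$ of $u$ such that

$$
\frac{V(u+y)-a}{b}=y\,\frac{V'(\xi)}{V'(\eta)}\to y.
$$

Thus, for any $x$ and $\delta>0$, eventually $V(u+x-\delta)<a+bx<V(u+x+\delta)$. Writing $\theta=\mathbb P(R>a+bx)$, we obtain

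$$
e^{-x-\delta}\le t\theta\le e^{-x+\delta}.
$$

Hence $t\theta\to e^{-x}$. It follows that both $(1-\theta)^t$ and $(1-p\theta)^{t/p}$ tend to $\exp(-e^{-x})$. Integer $t$ gives $F_R\in\mathcal D(G_3)$, and $t=KM/N$ gives (16).

The assertions about $F_Y$ itself are von Mises' classical result, and they follow in the same way. Under (V3), $(\ln Q')'=g'(Q)\to0$, so the argument applies with $Q$ in place of $V$ and gives $F_Y\in\mathcal D(G_3)$. Under (V1), $(\ln Q)'\to1/\phi$, so $Q(u+y)/Q(u)\to e^{y/\phi}$. The same bracketing then gives $t\,\mathbb P(Y>xQ(u))\to x^{-\phi}$ for $x>0$, and so $F_Y\in\mathcal D(G_1)$. ∎

*Proof of Corollary 1:* Logarithmic differentiation of (8) gives $1/g_Z=1/\rho_0+\sum_b(x+\beta_b)^{-1}$. Therefore

$$
0\le g_Z'=g_Z^2\sum_b(x+\beta_b)^{-2}\le J\rho_0^2/x^2\to0,
$$

which is (V3). With one interferer and no noise, $g_Z=x+\beta_1$, which gives (V1) with $\phi=1$. In both models $\omega=\infty$, and Theorem 2 transfers the condition to $F_Y$. ∎

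## References

[1] Y. Huang and B. D. Rao, "An analytical framework for heterogeneous partial feedback design in heterogeneous multicell OFDMA networks," *IEEE Trans. Signal Process.*, 2013, arXiv:1301.2613.

[2] D. Park, H. Seo, H. Kwon, and B. G. Lee, "Wireless packet scheduling based on the cumulative distribution function of user transmission rates," *IEEE Trans. Commun.*, vol. 53, 2005.

[3] S. H. Hur and B. D. Rao, "Sum rate analysis of a reduced feedback OFDMA downlink system employing joint scheduling and diversity," *IEEE Trans. Signal Process.*, vol. 60, 2012.

[4] S. Kandukuri and S. Boyd, "Optimal power control in interference-limited fading wireless channels with outage-probability specifications," *IEEE Trans. Wireless Commun.*, vol. 1, 2002.

[5] D. Parruca and J. Gross, "Throughput analysis of proportional fair scheduling for sparse and ultra-dense interference-limited OFDMA/LTE networks," arXiv:1510.06530, 2015.

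[6] S. Schiessl, F. Naghibi, H. Al-Zubaidy, M. Fidler, and J. Gross, "On the delay performance of interference channels," arXiv:1604.00636, 2016.

[7] C. de Boor, "Divided differences," *Surv. Approx. Theory*, vol. 1, 2005.

[8] S. I. Resnick, "Tail equivalence and its applications," *J. Appl. Probab.*, vol. 8, 1971.

[9] S. Ravi and M. C. Manohar, "On tail behaviour of $k$-th upper order statistics under fixed and random sample sizes via tail equivalence," arXiv:1512.03186, 2015.

[10] G. Song and Y. Li, "Asymptotic throughput analysis for channel-aware scheduling," *IEEE Trans. Commun.*, vol. 54, 2006.

[11] Y. Murin, A. Ö. Ercan, and N. Farsad, "Multi-user diversity scaling in heavy-tailed fading," arXiv:2607.23135, 2026.

[12] L. de Haan and A. Ferreira, *Extreme Value Theory: An Introduction*. Springer, 2006.
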